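# Uniqueness of photon surfaces without the equipotential hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an asymptotically flat static vacuum spacetime bounded by photon surfaces with compact time slices, and possibly by nondegenerate horizons, is Schwarzschild or flat. Earlier uniqueness theorems require the lapse to be constant on the time slices of the photon surfaces. We remove that hypothesis in every dimension and for any number of boundary components. In particular, we prove Yoshino's uniqueness conjecture for static photon surfaces. The proof builds on Raulot's use of the boundary Dirac spectrum.

## 1. Introduction

A *static vacuum exterior* is a triple $(M^n,g,N)$, $n\ge3$, with the following properties. The manifold $M$ is connected and has nonempty compact boundary. The metric $g$ and the lapse $N$ are smooth up to the boundary, $N>0$ in the interior, and
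$$\nabla^2N=N\,\mathrm{Ric},\qquad \Delta N=0. \tag{1}$$
Outside a compact set, $M$ is the exterior of a ball in $\mathbb R^n$, where $g_{ij}-\delta_{ij}$ and $N-1$ are $O_2(|x|^{-q})$ for some $q>0$. The spacetime metric $\mathfrak g=-N^2dt^2+g$ is then Ricci-flat, and $g$ is scalar-flat. The model is a region $\{r\ge r_0\}$ of the Schwarzschild manifold
$$g=N^{-2}dr^2+r^2g_{S^{n-1}},\qquad N^2=1-2mr^{2-n}.$$

A *photon surface* is a timelike hypersurface to which every initially tangent null geodesic remains tangent. Equivalently, it is timelike and totally umbilic [CVE]. We call a component $\Sigma$ of $\partial M$:

- a *horizon* if $N=0$ on $\Sigma$;
- a *static photon boundary* if $N>0$ on $\Sigma$ and $\mathbb R\times\Sigma$ is a photon surface;
- a *photon boundary* if it is a static photon boundary, or if $(g,N)$ extends across $\Sigma$ as a solution of (1) with $N>0$ and $\{0\}\times\Sigma$ lies in a photon surface of the extended spacetime.

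In the last case the photon surface may move, and it need only exist for a short time.

### Previous results

A photon surface is *equipotential* if $N$ is constant on each component of each time slice. Uniqueness is known under this hypothesis.

- Cederbaum [C] and Cederbaum–Galloway [CG1] treated static equipotential photon surfaces ("photon spheres") for $n=3$.
- Cederbaum–Galloway [CG2] treated outward directed equipotential photon surfaces in all dimensions. Raulot [R1] gave a spinorial proof and a generalization.
- For a connected equipotential boundary, Harvie–Wang [HW1, HW2] and Cederbaum–Cogo–Fehrenbach [CCF] obtained uniqueness under weaker asymptotic or sign assumptions.
- Medvedev [Me] and Raulot [R2] proved corresponding results for static manifolds with equipotential boundary.

Constancy of $N$ is not part of the definition of a photon surface. Without it, Yoshino [Y] proved uniqueness for static photon surfaces perturbatively around Schwarzschild. He conjectured that an asymptotically flat static vacuum spacetime outside a static photon surface must be Schwarzschild. The conjecture is recorded as open in the 2026 paper [P]; see also the question in [HW1, §1.1]. It cannot be settled locally, since the C-metric has aspherical static photon surfaces [GW].

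### New results

**Theorem A.** *Let $(M^n,g,N)$ be a static vacuum exterior. Suppose every boundary component is a horizon or a static photon boundary, and at least one is of the second kind. Then $(M,g,N)$ is the region $\{r\ge(nm)^{1/(n-2)}\}$ of a Schwarzschild manifold of mass $m>0$.*

**Theorem B.** *Let $(M^n,g,N)$ be a static vacuum exterior whose boundary components are horizons or photon boundaries. Then either $N\equiv1$ and $g$ is flat, or $(M,g,N)$ is a region $\{r\ge r_0\}$ of a Schwarzschild manifold of mass $m\ne0$.*

We do not assume that $N$ is constant on the boundary, that the boundary is connected or outward directed, or that $M$ is spin. The flat alternative occurs for the complement of finitely many disjoint round balls in $\mathbb R^n$.

### Method

Put
$$s=\sqrt{n/(n-2)}.$$
Following a suggestion of Simon, Raulot [R1] replaces the gluing argument of Bunting and Masood-ul-Alam [BM] by a lower bound for the Dirac spectrum of the boundary. Such a bound suffices for Herzlich's version [He] of Witten's positive mass argument. On a photon sphere, the bound comes from the intrinsic geometry when $N\le1/s$. When $N\ge1/s$, it comes from a conformal compactification of $M$.

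If $N$ is not constant, it may take values on both sides of $1/s$, and neither bound suffices. Our main observation is that, after a shift of the Dirac operator, the two bounds become quadratic form inequalities of the same type. The bound we need is then exactly a convex combination of them, with coefficients depending only on $n$. This is identity (10) below.

Section 3 carries this out for spin manifolds, which includes the case $n=3$. Section 4 gives a scalar version that removes the spin assumption. It is the only place where the non-spin positive mass theorem is used. Section 5 treats moving photon surfaces, and Section 6 completes the proofs.

## 2. Preliminaries

Let $\nu$ be the unit normal of $\partial M$ pointing into $M$, and let $\gamma$ be the induced metric. Put $A(X,Y)=g(\nabla_X\nu,Y)$ and $H=\operatorname{tr}A$.

### 2.1 Asymptotics

**Lemma 1.** *There are asymptotic coordinates and $m\in\mathbb R$ such that*
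$$g_{ij}=\Big(1+\frac{2m}{n-2}|x|^{2-n}\Big)\delta_{ij}+O_2(|x|^{3/2-n}),\qquad N=1-m|x|^{2-n}+O_2(|x|^{3/2-n}). \tag{2}$$

*Proof.* This is the standard harmonic coordinate argument. Put $U=\log N$ and $\tilde g=N^{2/(n-2)}g$. Then (1) becomes
$$\widetilde{\mathrm{Ric}}=\tfrac{n-1}{n-2}\,dU\otimes dU,\qquad \tilde\Delta U=0.$$
By [B, Theorem 3.1], there are $\tilde g$-harmonic coordinates at infinity in which $F=(\tilde g_{ij}-\delta_{ij},U)$ still decays at some rate $q>0$. In these coordinates, $\tilde g^{ab}\partial_a\partial_bF$ is quadratic in $\partial F$. Interior estimates give $F=O_k(|x|^{-q})$ for all $k$, so $\Delta_\delta F=O_k(|x|^{-2q-2})$.

The decay estimates for the Euclidean Laplacian therefore double the rate as long as $2q<n-2$. So every rate below $n-2$ is attained, and one more step gives
$$F=(C_{ij},-m)\,|x|^{2-n}+O_2(|x|^{3/2-n})$$
with constants $C_{ij}$ and $m$. The leading term of the harmonic coordinate condition is $C_{ij}=\frac12(\operatorname{tr}C)\delta_{ij}$. Since $n\ne2$, this forces $C=0$, and (2) follows. ∎

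### 2.2 Boundary identities

On any hypersurface $S$, equations (1) give
$$\Delta_SN+H\,\nu(N)+N\,\mathrm{Ric}(\nu,\nu)=0. \tag{3}$$
On a horizon, Hopf's lemma gives $\nu(N)>0$. Since $\nabla^2N=0$ there, we also have $A=0$.

Let $\hat g=N^{-2}g$ be the optical metric. Umbilicity is conformally invariant, so a photon surface $P$ through a photon boundary $\Sigma$ is umbilic in $-dt^2+\hat g$, say with factor $\hat\lambda$. Shrink $P$ so that its slices $\Sigma_t$ are diffeomorphic to $\Sigma$. Write its unit normal as $\cosh\beta\,\hat\nu+\sinh\beta\,\partial_t$, where $\hat\nu$ is the $\hat g$-unit normal of $\Sigma_t$.

Since $\partial_t$ is parallel, $d(\sinh\beta)=\hat\lambda\,dt$ on $P$. Thus $\beta=\beta(t)$ and $\hat\lambda=\beta'\cosh\beta$. Consequently,
$$\text{in }\hat g,\ \Sigma_t\text{ has normal speed }\tanh\beta(t)\text{ and is umbilic with factor }\beta'(t). \tag{4}$$
If $\beta\equiv0$, then $\Sigma$ is a static photon boundary and is totally geodesic in $\hat g$. Otherwise we call $\Sigma$ *moving*.

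**Lemma 2.** *On every horizon and photon boundary, $\mathrm{Ric}(\nu,X)=0$ for tangent vectors $X$. On a static photon boundary there is a constant $\lambda$ with*
$$A=\lambda\gamma,\qquad \nu(N)=\lambda N.$$
*Moreover, with $\Lambda=n(n-1)\lambda^2$,*
$$\int_\Sigma 2|\nabla w|^2+(R_\gamma-\Lambda)w^2\ \ge0\qquad\text{for all }w\in H^1(\Sigma). \tag{5}$$

*Proof.* For horizons, the first claim is the Codazzi equation. On a photon boundary, (4) and the conformal change to $g$ give
$$A=\lambda\gamma,\qquad \nu(N)=\lambda N-\beta'(0)$$
for a function $\lambda$. Differentiating the second equation tangentially and using (1) gives $\mathrm{Ric}(\nu,X)=X(\lambda)$. The Codazzi equation gives $\mathrm{Ric}(\nu,X)=-(n-2)X(\lambda)$. Hence both quantities vanish.

In the static case, combine (3) with the Gauss equation $R_\gamma=-2\mathrm{Ric}(\nu,\nu)+(n-1)(n-2)\lambda^2$. The result is
$$-2\Delta_\gamma N+R_\gamma N=\Lambda N.$$
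So the integral in (5) equals $2\int_\Sigma N^2|\nabla(w/N)|^2$. ∎

**From here to the end of Section 4, every boundary component is assumed to be a horizon or a static photon boundary.**

The next lemma uses Galloway's optical geodesic argument [Ga]; compare [CG1].

**Lemma 3.** *We have $\lambda>0$ on every static photon boundary, $N<1$ on $M$, and $m>0$. Moreover, $M$ is orientable.*

*Proof.* Consider hypersurfaces moving with unit $\hat g$-speed, that is, with $g$-speed $N$, and call the parameter $\ell$. Their $g$-mean curvature satisfies $\partial_\ell H=-\Delta_SN-(|A|^2+\mathrm{Ric}(\nu,\nu))N$. By (3),
$$\partial_\ell(H/N)=-|A|^2\le0. \tag{6}$$

Suppose $\lambda\le0$ on a photon component $S_0$, and let $S_1$ be a large coordinate sphere. The space $(\{N>0\},\hat g)$ is complete, since horizons lie at infinite distance, and its boundary is totally geodesic. Hence a shortest path from $S_0$ to $S_1$ exists and is a geodesic. Its interior avoids the boundary, because a geodesic tangent to the boundary stays in it.

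Near the midpoint, the $\hat g$-distances $d_i$ to $S_i$ are smooth. Let $H_i$ be the $g$-mean curvature of the level set of $d_i$ there, in the direction of increasing $d_i$. By (6), $H_0\le0$ and $H_1<0$. But $d_0+d_1$ has a minimum at the midpoint, so $H_0+H_1\ge0$. This is a contradiction.

If $M$ were not orientable, its orientation cover would be connected with two ends, since the end of $M$ is simply connected. The same argument, applied to large spheres in the two ends, gives a contradiction.

We now know that $\nu(N)>0$ on all of $\partial M$. The maximum principle gives $N<1$, and the divergence theorem gives $(n-2)|S^{n-1}|\,m=\int_{\partial M}\nu(N)>0$. ∎

### 2.3 The two conformal metrics

As in [BM, R1], put
$$\Phi_\pm=\frac{1\pm N}{2},\qquad g^\pm=\Phi_\pm^{4/(n-2)}g.$$
Both metrics are scalar-flat. By (2), $g^+=\delta+O_2(|x|^{3/2-n})$, so $g^+$ has zero ADM mass. For any solution of (1), the conformal change formula gives
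$$(n-2)(1+N)^2\,\mathrm{Ric}^+=(n-2)(1-N^2)\,\mathrm{Ric}-2\big(|\nabla N|^2g-n\,dN\otimes dN\big). \tag{7}$$
Our main task is the following.

**Proposition 4.** *If every boundary component is a horizon or a static photon boundary, then $\mathrm{Ric}^+=0$.*

In the coordinates $z=(m/2)^{2/(n-2)}x/|x|^2$, we have $g^-=\delta+O_2(|z|^{1/2})$. So $g^-$ extends to the compact manifold $\overline M=M\cup\{z=0\}$ as a $W^{2,p}$ metric, for a fixed $p\in(n/2,2n/3)$.

A $W^{2,p}$ metric can be approximated in $W^{2,p}$ by smooth metrics, changing it only near its nonsmooth set. Since $W^{2,p}\subset C^0\cap W^{1,n}$, the metrics converge uniformly and the scalar curvatures converge in $L^{n/2}$.

The boundary is umbilic in $g^\pm$. Its mean curvature in the direction $\pm\nu$ is $2k_\pm\Phi_\pm^{-2/(n-2)}$, where
$$k_\pm=\pm\frac H2+\frac{n-1}{n-2}\,\frac{\nu(N)}{1\pm N}.$$
On a horizon, $k_+=k_->0$, and we set $a=0$. On a photon component, we define the positive constant $a=sH/2$. There Lemma 2 gives
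$$k_\pm=\frac H2\,\frac{s^2N\pm1}{1\pm N}, \tag{8}$$
and hence
$$k_\pm+a=\frac H2\,\frac{(s\pm1)(1+sN)}{1\pm N}>0. \tag{9}$$
The key identity on a photon component is
$$\boxed{\ \frac1{k_++a}=\frac{\theta}{k_-+a}+\frac{1-\theta}{2a},\qquad \theta=\Big(\frac{s-1}{s+1}\Big)^2\in(0,1).\ } \tag{10}$$
To check it, multiply by $\frac H2(s+1)^2(1+sN)$. It becomes
$$(s+1)(1+N)=(s-1)(1-N)+2(1+sN).$$

## 3. Proof of Proposition 4 when $M$ is spin

By Lemma 3, this section applies whenever $n=3$.

### 3.1 Analytic tools

Let $\mathcal D$ be the boundary Dirac operator of $(M,g)$. It is self-adjoint and anticommutes with Clifford multiplication by $\nu$. Up to sign, its eigenvalues are those of the intrinsic Dirac operator of $\gamma$. All boundary integrals, and the $L^2$ product $(\cdot,\cdot)$, refer to $\gamma$. We identify the spinor bundles of conformal metrics in the usual way.

We work in two settings:

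- $(+)$: the manifold $M$ with the metric $g'=g^+$;
- $(-)$: the manifold $\overline M$ with a smooth metric $g'$ equal to $g^-$ near $\partial M$.

The spin structure extends to $\overline M$ because $n\ge3$. Let $D'$ be the Dirac operator of $g'$. In setting $(+)$, the space $H^1$ is defined by $\int|\nabla\psi|^2+(1+|x|)^{-2}|\psi|^2<\infty$.

For a harmonic spinor $\psi\in H^1$, the Schrödinger–Lichnerowicz formula and the conformal covariance of $\mathcal D$ give
$$\int\Big(|\nabla\psi|^2+\frac{R_{g'}}4|\psi|^2\Big)dV_{g'}=(\mathcal D\xi,\xi)\pm\int_{\partial M}k_\pm|\xi|^2,\qquad \xi=\Phi_\pm\psi|_{\partial M}. \tag{11}$$
This fixes the sign convention for $\mathcal D$. In setting $(+)$, the formula also holds when $\psi$ differs from an asymptotically constant spinor by an element of $H^1$. Indeed, Witten's term at infinity is a multiple of the mass of $g^+$, which is zero. See [He, BC, HMZ].

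We use a weighted Atiyah–Patodi–Singer condition. For a smooth function $e>0$ on $\partial M$, let $P_e$ be the projection onto the positive eigenspaces of $e\mathcal De$.

**Lemma 5.** *For smooth $e,f>0$ on $\partial M$, the map*
$$H^1\to L^2\oplus P_eH^{1/2},\qquad \psi\mapsto\big(D'\psi,\ P_e(f\psi|_{\partial M})\big)$$
*is Fredholm of nonnegative index, and solutions with smooth data are smooth. In setting $(-)$, the index is $\frac12\dim\ker\mathcal D$.*

*Proof.* Suppose first that $f=1$ and that the projection is the one belonging to the boundary operator of the ambient metric. The Fredholm property and regularity are then standard [BB, BC].

The homogeneous condition allows the nonpositive boundary modes, and its adjoint allows the negative ones. So the cokernel embeds in the kernel. In setting $(+)$, this uses the fact that $L^2$ harmonic spinors satisfying the adjoint condition lie in $H^1$. In setting $(-)$, the two problems have opposite indices, which differ by $\dim\ker\mathcal D$. This gives the index formula.

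In general, make a conformal change supported near the boundary so that the boundary metric becomes $e^{-4}\gamma$. The new boundary operator is $e^{n-1}(e\mathcal De)e^{1-n}$. By conformal covariance of $D'$, we are reduced to the standard projection with a different positive function $f$. Extend this $f$ positively, equal to $1$ away from the boundary, and take $f\psi$ as the unknown. The Dirac operator changes by a compactly supported term of order zero, which is a compact perturbation. ∎

### 3.2 Two inequalities for the shifted operator

Set $T=\mathcal D+a$, and recall that $a$ is constant on each component.

**Lemma 6 (intrinsic inequality).** *On a photon component $\Sigma$, the operator $\mathcal D$ has no eigenvalue in $(-a,a)$. Consequently, every smooth spinor $\phi$ on $\Sigma$ satisfies*
$$(T\phi,\phi)\le\int_\Sigma\frac{|T\phi|^2}{2a}. \tag{12}$$

*Proof.* Let $\mu$ be an eigenvalue of $\mathcal D$, and put $d=n-1$.

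For $d\ge3$, Hijazi's inequality [Hi] states that $\mu^2\ge\frac{d}{4(d-1)}\mu_1$. Here $\mu_1$ is the first eigenvalue of $-\frac{4(d-1)}{d-2}\Delta_\gamma+R_\gamma$. By (5), $\mu_1\ge\Lambda$.

For $d=2$, Bär's inequality [Bä] states that $\mu^2|\Sigma|\ge\frac12\int_\Sigma R_\gamma$. By (5) with $w=1$, we have $\int_\Sigma R_\gamma\ge\Lambda|\Sigma|$.

In both cases,
$$\mu^2\ge\frac{n-1}{4(n-2)}\Lambda=a^2.$$
So $T$ has no eigenvalue in $(0,2a)$, which gives (12). ∎

The next inequality is a shifted form of the holographic inequality of Hijazi–Montiel [HM], which extends the eigenvalue estimate of [HMZ]. The shift allows $k_-$ to change sign.

**Lemma 7 (inequality from the compact side).** *We have $\ker\mathcal D=0$, and every smooth spinor $\phi$ on $\partial M$ satisfies*
$$(T\phi,\phi)\le\int_{\partial M}\frac{|T\phi|^2}{k_-+a}. \tag{13}$$

*Proof.* Fix $0<\varepsilon<\min\{1,\min_{\partial M}(k_-+a)\}$. Choose a smooth approximation $g'$ of $g^-$ with sufficiently small $\|R_{g'}\|_{L^{n/2}}$. The Hölder, Sobolev and Kato inequalities then give
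$$\frac14\int|R_{g'}||\psi|^2\le\varepsilon\int|\nabla\psi|^2+\varepsilon\int_{\partial M}|\xi|^2,\qquad \xi=\Phi_-\psi|_{\partial M}.$$
By (11), every harmonic $\psi$ therefore satisfies
$$(T\xi,\xi)\ge(1-\varepsilon)\int|\nabla\psi|^2+\int_{\partial M}(k_-+a-\varepsilon)|\xi|^2. \tag{14}$$

The operator $T$ is nonpositive on $\ker P_1$. On photon components this follows from Lemma 6, and on horizons it holds because $a=0$. So (14) shows that the map of Lemma 5, with $e=1$ and $f=\Phi_-$, is injective. Its index is $\frac12\dim\ker\mathcal D$. Hence $\ker\mathcal D=0$ and the map is bijective.

Given $\phi$, choose a harmonic $\psi$ with $P_1\xi=P_1\phi$. Then $(T(\xi-\phi),\xi-\phi)\le0$. Using (14) and completing the square, we get
$$\begin{aligned}
(T\phi,\phi)&\le2\operatorname{Re}(T\phi,\xi)-(T\xi,\xi)\\
&\le2\operatorname{Re}(T\phi,\xi)-\int_{\partial M}(k_-+a-\varepsilon)|\xi|^2\\
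&\le\int_{\partial M}\frac{|T\phi|^2}{k_-+a-\varepsilon}.
\end{aligned}$$
Now let $\varepsilon\to0$. ∎

### 3.3 Combining the inequalities

**Lemma 8.** *The operator $\mathcal B=k_+^{-1/2}\mathcal Dk_+^{-1/2}$ has no eigenvalue in $(-1,1)$.*

*Proof.* Inequality (13) holds on each component separately, since $\phi$ may vanish on the others. On a photon component, add $\theta$ times (13) to $1-\theta$ times (12), and use (10). On a horizon, use (13) and $k_-=k_+$. In both cases,
$$(T\phi,\phi)\le\int\frac{|T\phi|^2}{k_++a}. \tag{15}$$

Suppose $\mathcal B$ has an eigenvalue $\mu\in(0,1)$. Then $\mathcal D\phi=\mu k_+\phi$ for some $\phi\ne0$, and (15) reads
$$\int(\mu k_++a)|\phi|^2\le\int\frac{(\mu k_++a)^2}{k_++a}|\phi|^2.$$
This is impossible, because $0<\mu k_++a<k_++a$ everywhere.

The spectrum of $\mathcal B$ is symmetric, since $\mathcal B$ anticommutes with Clifford multiplication by $\nu$. Finally, $\ker\mathcal B=0$ by Lemma 7. ∎

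Now work in setting $(+)$. Apply Lemma 5 with $e=k_+^{-1/2}$ and $f=k_+^{1/2}\Phi_+$. If $\chi=f\psi|_{\partial M}$ satisfies $P_e\chi=0$, then Lemma 8 shows that the right side of (11) is
$$((\mathcal B+1)\chi,\chi)\le0.$$
Hence a harmonic spinor to which (11) applies, and which satisfies this boundary condition, is parallel.

A parallel spinor in $H^1$ vanishes. So the map of Lemma 5 is injective, and therefore bijective.

Choose a smooth spinor $\psi_0$ that vanishes near $\partial M$ and is a nonzero constant near infinity. Then $D'\psi_0\in L^2$. Solve $D'\psi_1=-D'\psi_0$ with $\psi_1\in H^1$ and the homogeneous boundary condition. The spinor $\psi_0+\psi_1$ is nonzero and parallel for $g^+$. Therefore $\mathrm{Ric}^+=0$. ∎

## 4. Proof of Proposition 4 without a spin structure

We use the positive mass inequality: a smooth, complete, orientable, asymptotically flat manifold with one end and zero scalar curvature has nonnegative mass. This is due to Schoen and Yau for $n\le7$; for all dimensions, see [SY] or [BW].

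The scalar counterpart of (10) is that $k_-$ and $k_+$ can be joined by a neck of constant length. When $N$ is constant on the boundary, our construction is the conformal form of the Schwarzschild neck of [CG1]. In general its scalar curvature need not have a sign, but (5) makes the relevant quadratic form nonnegative.

**The neck.** Let $c_n=\frac{4(n-1)}{n-2}$. For a photon component $\Sigma$, define $\alpha,L>0$ by
$$\alpha=\frac{n-2}{n-1}\,a,\qquad \tanh(\alpha L)=\frac1s.$$
Then $c_n\alpha^2=\Lambda$. Give $[-L,L]\times\Sigma$ the metric $v^{4/(n-2)}(d\tau^2+\gamma)$, where
$$v(\tau,x)=\frac12\left(\frac{\cosh\alpha\tau}{\cosh\alpha L}+N(x)\,\frac{\sinh\alpha\tau}{\sinh\alpha L}\right).$$
The function $v$ is positive because $0<N<1$, and $v_{\tau\tau}=\alpha^2v$. At $\tau=\pm L$, formula (8) gives
$$v=\Phi_\pm,\qquad \frac{v_\tau}{v}=\frac\alpha s\,\frac{s^2N\pm1}{1\pm N}=\frac{n-2}{n-1}\,k_\pm. \tag{16}$$

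Attach $(M,g^+)$ to each neck at $\tau=L$, and attach $(\overline M,g^-)$ at $\tau=-L$. Along horizons, glue the two copies directly. By (16), and by $k_+=k_-$ on horizons, the induced metrics and second fundamental forms agree at every interface.

We obtain an orientable manifold $Y$ with one end and a metric $G$ of zero mass. In Gaussian coordinates, $G$ is $C^{1,1}$ across the interfaces, so $G\in W^{2,p}_{\rm loc}$. Its scalar curvature vanishes outside the necks. On a neck,
$$R_G=v^{-\frac{n+2}{n-2}}\big(-c_n\Delta_\gamma v+(R_\gamma-\Lambda)v\big).$$

**The quadratic form.** Let $K\subset Y$ be the compact region bounded by a large sphere. Let $\mathcal H$ be the Hilbert space of functions with
$$\|u\|^2=\int_Y|\nabla u|^2+\int_Ku^2<\infty.$$
Each $u\in\mathcal H$ has a value $u_\infty$ at infinity, defined by $u-u_\infty\in L^{2n/(n-2)}$. Put
$$Q_G(u)=\int_Y\big(c_n|\nabla u|^2+R_Gu^2\big)\,dV_G.$$
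After integration by parts on $\Sigma$, the contribution of a neck is
$$\int_{-L}^L\!\int_\Sigma\Big(c_nv^2u_\tau^2+c_n|\nabla^\gamma(uv)|^2+(R_\gamma-\Lambda)(uv)^2\Big).$$
By (5) and $c_n>2$, this is at least $c_n\iint v^2u_\tau^2$. Thus $Q_G\ge0$.

If $Q_G(u)=0$, then $u$ is constant on each copy of $M$ and independent of $\tau$ on the necks, so $u$ is constant. Also, $Q_G-c_n\|\cdot\|^2$ is a compact form. Hence $Q_G$ is coercive on any closed complement of its null space.

**Perturbation.** Suppose $\mathrm{Ric}^+\not\equiv0$. We use the Ricci deformation of Schoen and Yau. Choose a cutoff $\zeta\ge0$, supported in the interior of $(M,g^+)$, with $\int\zeta|\mathrm{Ric}^+|^2>0$. Enlarge $K$ to contain its support, and put $G_\varepsilon=G-\varepsilon\zeta\,\mathrm{Ric}^+$. Then $Q_{G_\varepsilon}-Q_G=O(\varepsilon)$ in norm, and
$$Q_{G_\varepsilon}(1)=Q_G(1)+\varepsilon\int\zeta|\mathrm{Ric}^+|^2+O(\varepsilon^2).$$

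We claim that $Q_{G_\varepsilon}$ is coercive for small $\varepsilon>0$. If $Q_G(1)>0$, then $Q_G$ is already coercive and the claim follows. Otherwise, write $u=c+w$ with $c$ constant and $\int_Kw=0$. There are constants $\delta_0,C>0$ such that
$$Q_{G_\varepsilon}(u)\ge\delta_0\|w\|^2+\delta_0\varepsilon c^2-C\varepsilon\big(|c|\,\|w\|+\|w\|^2\big).$$
The claim follows by Young's inequality.

Fix such an $\varepsilon$. Approximate $G_\varepsilon$ in $W^{2,p}$ by a smooth metric $G'$, unchanged outside $K$, so closely that $Q_{G'}$ is still coercive.

Let $u$ be the unique minimizer of $Q_{G'}$ subject to $u_\infty=1$. It is smooth and solves $-c_n\Delta u+R_{G'}u=0$. Since $|u|$ is also a minimizer, $u\ge0$, and the strong maximum principle gives $u>0$. Near infinity $u$ is harmonic, so
$$u=1+b|x|^{2-n}+O_2(|x|^{3/2-n}).$$
Integration by parts yields
$$0<Q_{G'}(u)=-c_n(n-2)|S^{n-1}|\,b.$$
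The complete scalar-flat metric $u^{4/(n-2)}G'$ therefore has mass $2b<0$. This contradicts the positive mass inequality. ∎

## 5. Moving photon surfaces

**Proposition 9.** *Suppose some boundary component $\Sigma$ of a static vacuum exterior is a moving photon boundary. If $N$ is nonconstant, then $\mathrm{Ric}^+=0$. If $N\equiv1$, then $g$ is flat.*

*Proof.* Work on $M$ extended by an open collar across $\Sigma$. Where $N>0$, the pair $(g,N)$ is real analytic in harmonic coordinates [MzH].

Choose a short time interval on which $\beta\ne0$. By (4), the slices $\Sigma_t$ foliate an open set $I\times\Sigma$ on which
$$\hat g=d\ell^2+\rho(\ell)^2\sigma,$$
with $\sigma$ a metric on $\Sigma$.

In Steps 1 and 2, assume that $N$ is nonconstant. Then $\nabla^2N$ cannot vanish on an open set. Otherwise it would vanish everywhere by analyticity, and $|\nabla N|$ would equal its limit $0$ at infinity.

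**Step 1: $N$ depends only on $\ell$.** We use the separation of variables for conformally Einstein products; compare [KR]. Write
$$\mathfrak g=\Omega^{-2}(h+\sigma),\qquad h=\rho^{-2}(-dt^2+d\ell^2),\qquad \Omega=(N\rho)^{-1}.$$
Let $\kappa(\ell)$ be the Gauss curvature of $h$. Since $\mathfrak g$ is Ricci-flat, the tensor
$$\Omega\,\mathrm{Ric}_{h+\sigma}+(n-1)\nabla^2\Omega$$
is a multiple of $h+\sigma$, where the Hessian is that of the product metric.

The mixed components give $\Omega=y(\ell)+f$, with $f$ a function on $\Sigma$. The $h$-components give $\nabla^2y=\omega h$ for a function $\omega(\ell)$. Taking the divergence of this equation gives $d\omega=-\kappa\,dy$. The $\sigma$-components then read
$$(y+f)(\mathrm{Ric}_\sigma-\kappa\sigma)+(n-1)(\nabla^2f-\omega\sigma)=0. \tag{17}$$
We must show that $f$ is constant. Suppose it is not.

If $y$ is constant, then $W=1/\Omega$ is a function on $\Sigma$. The metric $\mathfrak g$ is then a warped product with base $(\Sigma,W^2\sigma)$, fibre $h$ and warping function $W$. Its Ricci equation along the fibre is
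$$\kappa=\tfrac12\Delta_{W^2\sigma}(W^2).$$
Integrating over $\Sigma$ gives $\kappa=0$. So $W$ is constant, a contradiction.

Otherwise, shrink $I$ and use $y$ as a coordinate, with dots denoting $y$-derivatives. Differentiating (17) once, and then again, gives
$$\mathrm{Ric}_\sigma=\big((y+f)\dot\kappa-(n-2)\kappa\big)\sigma,\qquad (y+f)\ddot\kappa=(n-3)\dot\kappa.$$
Since $f$ is nonconstant, $\ddot\kappa=0$ and $(n-3)\dot\kappa=0$.

If $n=3$, then $R_\sigma=2\dot\kappa f+\text{const}$, and (17) shows that $\nabla f$ is a conformal Killing field. The Kazdan–Warner identity [BE] gives $\int_\Sigma\langle\nabla f,\nabla R_\sigma\rangle=0$. So $\dot\kappa=0$ in this case too.

Thus $\kappa$ is constant and $\mathrm{Ric}_\sigma=-(n-2)\kappa\sigma$. The Schouten tensor of $h+\sigma$ is then $\frac\kappa2(h-\sigma)$. It follows that the Weyl tensor vanishes whenever one argument is tangent to the first factor. The curvature tensor of the Ricci-flat metric $\mathfrak g$ equals its Weyl tensor. So its components $\mathrm{Rm}_{\mathfrak g}(\cdot,\partial_t,\partial_t,\cdot)=\pm N\nabla^2N$ vanish on an open set. This is again a contradiction.

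**Step 2: $\mathrm{Ric}^+=0$.** By Step 1, on an open set we can write $g=dw^2+r(w)^2\sigma$ and $N=N(w)$. Equations (1) give
$$N'=Cr^{1-n},\qquad N''=-(n-1)N\,r''/r.$$
Hence $Nr''=N'r'$, so $r'=bN$ for a constant $b$. Also,
$$\nabla^2N=\frac{N'r'}{r}\,(g-n\,dw^2),$$
so $b$ and $C$ are nonzero. Integration gives $N^2=B-\frac{2C}{(n-2)b}r^{2-n}$ for a constant $B$. Therefore, with a constant $C_1>0$,
$$|\nabla N|^{2(n-2)}=C_1(B-N^2)^{2(n-1)},$$
$$(n-2)(B-N^2)\,\mathrm{Ric}=2\big(|\nabla N|^2g-n\,dN\otimes dN\big).$$
Both identities extend to all of $M$ by analyticity. At infinity, the first gives $B=1$. By (7), the second then says that $\mathrm{Ric}^+=0$.

**Step 3: the case $N\equiv1$.** Now $g=\hat g$ is Ricci-flat, so $\rho''=0$. The field $X=\rho\,\partial_\ell$ satisfies $\nabla X=c\,\mathrm{Id}$ with $c=\rho'$ constant. Thus $(X,c)$ is a nonzero parallel section for the analytic connection
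$$(X,c)\mapsto(\nabla X-c\,\mathrm{Id},\,dc)$$
on $TM\oplus\mathbb R$. It continues along paths, and so yields a nonzero parallel section on the simply connected end. We may assume $c\ge0$.

There $|X|=O(|x|)$. By (2) with $m=0$, we get $\partial_jX^i=c\,\delta^i_j+O(|x|^{-3/2})$. Hence $X=cx+X_0+o(1)$, with $X_0\ne0$ if $c=0$. An open set of trajectories of $X$ therefore escapes to infinity.

The flow of $X$ is homothetic, so $|X|^2|\mathrm{Rm}|$ is constant along trajectories. By (2), this quantity tends to $0$ at infinity. So $g$ is flat on an open set, and hence everywhere by analyticity. ∎

## 6. Proof of Theorems A and B

If no boundary component is moving, then $N$ is nonconstant by Lemma 3, and $\mathrm{Ric}^+=0$ by Proposition 4. If some component is moving, Proposition 9 applies. So, outside the flat alternative of Theorem B, $N$ is nonconstant and (7) gives
$$(n-2)(1-N^2)\,\mathrm{Ric}=2\big(|\nabla N|^2g-n\,dN\otimes dN\big). \tag{18}$$
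We show that this forces $M$ to be a Schwarzschild exterior.

**The lapse has no critical points.** Let $V$ be a component of $\{N\ne1\}$. By (1) and (18), on $V$,
$$d|\nabla N|^2=-\frac{4(n-1)}{n-2}\,\frac{N|\nabla N|^2}{1-N^2}\,dN.$$
Hence $|\nabla N|=C\,|1-N^2|^{(n-1)/(n-2)}$ for a constant $C$.

The function $\varrho=|1-N^2|^{-1/(n-2)}$ therefore satisfies $|\nabla\varrho|=\frac{2C}{n-2}N$, which is bounded. So $\varrho$ cannot blow up along a path of finite length, and $V=M$. Since $N$ is nonconstant, $C>0$, and $\nabla N\ne0$ everywhere.

Moreover $\varrho=O(|x|)$, so (2) forces $m\ne0$. We can thus define a positive function $r$ by
$$N^2=1-2mr^{2-n}.$$
It is a constant multiple of $\varrho$, and $|\nabla r|\to1$ at infinity by (2). Hence $|\nabla r|=N$. By (1) and (18), the level sets of $r$ are umbilic with factor $N/r$ in the direction of increasing $r$.

**The lapse is constant on each boundary component.** Lemma 2 and (18) give $\nu(N)\,d(N|_\Sigma)=0$ on each component $\Sigma$. So the closed sets $\{\nu(N)=0\}$ and $\{d(N|_\Sigma)=0\}$ cover $\Sigma$. They are disjoint because $\nabla N\ne0$. The second set contains a maximum point of $N|_\Sigma$, so by connectedness it is all of $\Sigma$.

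**The global structure.** By (2), a large level set $S$ of $r$ is a radial graph, hence diffeomorphic to $S^{n-1}$. Flow $S$ along $\pm\nabla N/|\nabla N|^2$ in the direction of decreasing $r$. The function $r$ is proper and has a positive minimum. So there is a first level $r_0$ at which the flowed hypersurface meets a boundary component $\Sigma$.

This $\Sigma$ is a component of a regular level set of $N$, so the flowed hypersurface equals $\Sigma$. The region swept out by the flow in both directions is then open and closed in $M$. Therefore $M\cong[r_0,\infty)\times S$, and
$$g=N^{-2}dr^2+r^2\sigma$$
for a fixed metric $\sigma$ on $S$.

The Gauss equation gives $\sec_\sigma=N^2+r^2\sec_g$ on planes tangent to the level sets. Letting $r\to\infty$ shows that $\sigma$ has constant curvature $1$. Thus $(S,\sigma)$ is the unit round sphere. This proves Theorem B.

In the situation of Theorem A, Lemma 3 gives $m>0$, and the single boundary component is a static photon boundary. The condition $\nu(N)=\lambda N$ reads $(n-2)m\,r_0^{1-n}=N^2/r_0$, that is, $r_0^{\,n-2}=nm$. This proves Theorem A. ∎
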